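\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\ulim}{\mathbf{u}_{\mathrm{lim}}}
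\newcommand{\tl}{\widetilde{\lambda}}
\newcommand{\tm}{\widetilde{\mu}}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\Oe}{\Omega_{\varepsilon}}
\newcommand{\De}{D_{\varepsilon}}
\DeclareMathOperator{\dv}{div}

\title[Uniform rates for high contrast inclusions]{A short proof of the uniform convergence rates for elastic media with periodic high contrast inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fu and Jing showed that the displacement of an elastic body with periodic inclusions approaches its \emph{incompressible}, \emph{soft} and \emph{hard} inclusion limits at first order in the contrast, uniformly in the period. We prove their theorem by inserting a few test functions in the weak formulation. The estimates rest only on Korn's inequality and Sobolev extension on fixed domains, and on Parseval's identity. No layer potentials, spectral theory or pressure estimates are used. The bounds hold for all admissible moduli of the inclusions, and in the incompressible limit the constant is also independent of their shear modulus.

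\smallskip
\noindent{\bf Mathematics subject classification (MSC 2020)}: 35B27, 35J57, 74B05
\end{abstract}

\maketitle

\section{Introduction}

This note concerns an elastic body containing many small inclusions whose moduli are very large or very small. Such inclusions are usually replaced by ideal ones, which are incompressible, empty or rigid. One wants to bound the resulting error independently of the number of inclusions.

\smallskip
\noindent\emph{Geometric Setup}. We work under the following assumption, which covers the setting (A2) of \cite{FJ}.

\noindent(A)\;\;$\Omega\subset\R^d$, $d\ge2$, is a bounded connected Lipschitz domain. The model inclusion $\omega$ is a connected Lipschitz domain with $\ol\omega\subset Y=(-\frac12,\frac12)^d$, and $Y_{\rm f}=Y\setminus\ol\omega$ is connected. For $\eps\in(0,1)$, the \emph{cells} are those cubes $\eps(\bn+Y)$, $\bn\in\mathbb Z^d$, whose closures lie in $\Omega$. The union of the corresponding sets $\eps(\bn+\omega)$ is $\De$, and $\Oe=\Omega\setminus\ol{\De}$.

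\smallskip
A Lam\'e pair $(\lambda,\mu)$ is \emph{admissible} if $\mu>0$ and $d\lambda+2\mu>0$. With the strain $\bD(\bu)=\frac12(\nabla\bu+\nabla\bu^{\rm T})$ and the outer normal $\mathbf N$ of $\Omega$ or $\De$, the Lam\'e operator and the traction are
\[
\mathcal L_{\lambda,\mu}\bu=\mu\Delta\bu+(\lambda+\mu)\nabla\dv\bu,\qquad
\frac{\partial\bu}{\partial\nu_{(\lambda,\mu)}}=\lambda(\dv\bu)\mathbf N+2\mu\bD(\bu)\mathbf N .
\]
Let $\bR$ be the space of rigid motions. The subspaces $H^{\pm1/2}_\bR(\partial\Omega)$ consist of the elements orthogonal to $\bR$, and $H^{-1/2}_\bR(\partial\De)$ consists of those orthogonal to $\bR$ on the boundary of each inclusion.

Fix an admissible background pair $(\lambda,\mu)$ and a load $\bg\in H^{-1/2}_\bR(\partial\Omega)$. All the problems below share the exterior conditions
\begin{equation}\label{eq:ext}
\mathcal L_{\lambda,\mu}\bu=0\ \text{ in }\Oe,\qquad
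\frac{\partial\bu}{\partial\nu_{(\lambda,\mu)}}\Big|_{\partial\Omega}=\bg,\qquad
\bu|_{\partial\Omega}\in H^{1/2}_\bR(\partial\Omega).
\end{equation}
We call a field \emph{normalized} if it satisfies the last condition. For inclusions with an admissible pair $(\tl,\tm)$, the transmission problem asks for $\bu\in H^1(\Omega)$ satisfying \eqref{eq:ext} and
\begin{equation}\label{eq:trans}
\mathcal L_{\tl,\tm}\bu=0\ \text{ in }\De,\qquad
\frac{\partial\bu}{\partial\nu_{(\tl,\tm)}}\Big|_-=\frac{\partial\bu}{\partial\nu_{(\lambda,\mu)}}\Big|_+\ \text{ on }\partial\De .
\end{equation}
The signs $-$ and $+$ refer to the inside and the outside of $\De$. In the three limit problems, \eqref{eq:trans} is replaced as follows.

\smallskip
\noindent\emph{Case 1: Incompressible inclusions} ($\tl\to\infty$). Here $\bu\in H^1(\Omega)$ and, for some $p\in L^2(\De)$,
\begin{equation}\label{eq:lim1}
\tm\Delta\bu+\nabla p=0,\quad\dv\bu=0\ \text{ in }\De,\qquad
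\big(p\mathbf N+2\tm\bD(\bu)\mathbf N\big)\big|_-=\frac{\partial\bu}{\partial\nu_{(\lambda,\mu)}}\Big|_+\ \text{ on }\partial\De.
\end{equation}

\noindent\emph{Case 2: Soft inclusions} ($\tl,\tm\to0$). Here $\bu\in H^1(\Oe)$ and
\begin{equation}\label{eq:lim2}
\frac{\partial\bu}{\partial\nu_{(\lambda,\mu)}}\Big|_+=0\ \text{ on }\partial\De.
\end{equation}

\noindent\emph{Case 3: Hard inclusions} ($\tm\to\infty$). Here $\bu\in H^1(\Omega)$ and
\begin{equation}\label{eq:lim3}
\bu\in\bR\ \text{ on each component of }\De,\qquad
\frac{\partial\bu}{\partial\nu_{(\lambda,\mu)}}\Big|_+\in H^{-1/2}_\bR(\partial\De).
\end{equation}

For a fixed set of inclusions, limits of this kind were justified by Ammari, Kang, Kim and Lee \cite{AKKL}, with fractional powers of the contrast as rates. Fu and Jing \cite[Theorem 1.3]{FJ} obtained first order rates that are uniform in $\eps$. They represent the solutions by Lam\'e and Stokes layer potentials and express the error through Dirichlet to Neumann maps. They then invert the resulting operators by establishing a uniform spectral gap for the Neumann--Poincar\'e operator. We know of no other proof of their theorem. As its statement involves only energy norms, one may ask:

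\begin{question}
\emph{Can the three uniform rates be read directly from the weak formulation?}
\end{question}

They can, and the outcome is slightly stronger. Put
\[
\tK=\tl+\tfrac2d\,\tm,\qquad m=\min\{2\tm,\,d\tK\},\qquad M=\max\{2\tm,\,d\tK\}.
\]
A constant is called \emph{universal} if it depends only on $d,\Omega,\omega,\lambda$ and $\mu$.

\begin{theorem}\label{thm:main}
Under {\upshape(A)}, there is a universal constant $C$ with the following property. For $\eps\in(0,1)$ and any admissible $(\tl,\tm)$, let $\bu$ solve \eqref{eq:ext}--\eqref{eq:trans}, and let $\ulim$ solve \eqref{eq:ext} together with \eqref{eq:lim1}, \eqref{eq:lim2} or \eqref{eq:lim3}. Then
\[
\|\bu-\ulim\|_{H^1(\Oe)}\le C\eta\,\|\bg\|_{H^{-1/2}(\partial\Omega)},\qquad
\eta=\begin{cases}1/\tK&\text{in Case 1},\\ M&\text{in Case 2},\\ 1/m&\text{in Case 3}.\end{cases}
\]
\end{theorem}

This contains \cite[Theorem 1.3]{FJ}, where the rates are $1/\tl$, $|\tl|+\tm$ and $1/\tm$. Indeed, $1/\tK\le1/\tl$ when $\tl>0$, and $M\le d(|\tl|+\tm)$. In Case 3, the uniform admissibility hypothesis of \cite{FJ} includes $\min\{d\tl/\tm+2,\,1\}\ge\delta$ for a fixed $\delta>0$, so that $m\ge\delta\tm$.

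The idea is as follows. In Cases 1 and 3, $\ulim$ is an orthogonal projection of $\bu$ for the elastic energy. The energy of the error therefore equals the work that $\bg$ does on it. One side of this identity is quadratic in the error and carries the large modulus, while the other is linear in the error. This gives the first order rate. In Case 2, the energy of the error is a product of two factors, each of which gains $\sqrt M$. The geometry enters only through Lemma \ref{lem:ext}. That lemma also yields the spectral gap \cite[Theorem 1.4]{FJ}, which we record although it is no longer needed for Theorem \ref{thm:main}.

\begin{corollary}\label{cor:gap}
Under {\upshape(A)}, the spectrum of the Neumann--Poincar\'e operator $\bK^*$ on $H^{-1/2}_\bR(\partial\De)$ lies in $(-\frac12+\delta_1,\frac12-\delta_1)$ for a universal $\delta_1>0$.
\end{corollary}

The tools we use are known. Extension into the holes is due to Cioranescu and Saint Jean Paulin \cite{CSJP}; see \cite{OSY} for elasticity. Both operators of Lemma \ref{lem:ext} appear, for the full gradient, in later work of Fu and Jing \cite[Section 2.2]{FJ2}, and $\bv\mapsto\bv-Q\bv$ is the rigidification map used by Liu and Du \cite{LD}. Wang \cite{Wang} lifts the divergence on the fixed outer domain, as we do in Lemma \ref{lem:div}, to prove uniform stability of the limit problem \eqref{eq:lim1}. First order error bounds are classical for penalty methods \cite{Ber,Mau}, and Cases 1 and 3 can be viewed as such methods. Related variational arguments for a fixed geometry are found in \cite{KW,PHCG}. Li and Zhang \cite[Section 2.1]{LZ} use energy comparisons close to \eqref{eq:outin} and \eqref{eq:softenergy} for two inclusions, and derive from them errors of the order of the square root of the contrast. What this note adds is the short route from these tools to the full uniform theorem, and the step after \eqref{eq:compare} that removes the dependence on $\tm$ in Case 1.

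Section \ref{sec:prelim} constructs the test functions, Section \ref{sec:weak} puts the problems in weak form, and Section \ref{sec:rates} proves Theorem \ref{thm:main}. The appendix states the two classical facts that we quote and proves Corollary \ref{cor:gap}.

\subsection*{Notations}
We write $|\bv|_E=\|\bD(\bv)\|_{L^2(E)}$ and $\|\bg\|=\|\bg\|_{H^{-1/2}(\partial\Omega)}$, and $\langle\bg,\bv\rangle$ is the pairing on $\partial\Omega$. Unless stated otherwise, $C$ is universal. For a symmetric bilinear form $B\ge0$ we set $B(\bv)=B(\bv,\bv)$. By Pythagoras' theorem,
\begin{equation}\label{eq:pyth}
B(\bv,\bv-\bz)=0\quad\Longrightarrow\quad B(\bv)\le B(\bz).
\end{equation}

\section{Preliminaries on extension operators}\label{sec:prelim}

The first lemma continues a strain field from either phase to the whole body.

\begin{lemma}\label{lem:ext}
Assume {\upshape(A)}.
\begin{enumerate}
\item[{\upshape(i)}] For $\bv\in H^1(\Oe)$ there is $P\bv\in H^1(\Omega)$ with $P\bv=\bv$ in $\Oe$ and $|P\bv|_\Omega\le C|\bv|_{\Oe}$.
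\item[{\upshape(ii)}] For $\bv\in H^1(\De)$ there is $Q\bv\in H^1(\Omega)$ with $\bD(Q\bv)=\bD(\bv)$ in $\De$ and $|Q\bv|_\Omega\le C|\bv|_{\De}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G$ be $Y_{\rm f}$ or $\omega$, and let $\bv\in H^1(G)$. Let $\br$ be the $L^2(G)$ projection of $\bv$ onto $\bR$. By Sobolev extension and Korn's inequality (Lemma \ref{lem:classical}), $\bv-\br$ has an extension $\bh\in H^1(Y)$ with
\[
\|\bh\|_{H^1(Y)}\le C\|\bv-\br\|_{H^1(G)}\le C|\bv|_G .
\]
If $G=Y_{\rm f}$, put $P\bv=\bh+\br$. If $G=\omega$, put $Q\bv=\zeta\bh$, where $\zeta\in C_c^\infty(Y)$ is fixed and equals $1$ on $\omega$. This proves both claims in the unit cell.

The two sides of each estimate scale in the same way, so the claims hold in every cell with the same $C$. Outside the cells put $P\bv=\bv$ and $Q\bv=0$. These equalities also hold near the boundary of each cell, so the pieces form $H^1(\Omega)$ fields. Squaring the estimates and summing over the cells finishes the proof.
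\end{proof}

If $\bv\in H^1(\Oe)$ is normalized, so is $P\bv$. Korn's inequality and the trace theorem on the fixed domain $\Omega$, applied to $P\bv$, give
\begin{equation}\label{eq:korn}
\|\bv\|_{H^1(\Oe)}\le C|\bv|_{\Oe},\qquad|\langle\bg,\bv\rangle|\le C\|\bg\|\,|\bv|_{\Oe}\qquad\text{for normalized }\bv.
\end{equation}

The second lemma does not depend on the shape of $\De$.

\begin{lemma}\label{lem:div}
For $q\in L^2(\De)$ there is $\bz\in H^1(\Omega)$ with $\dv\bz=q$ in $\De$ and $|\bz|_\Omega\le\|q\|_{L^2(\De)}$.
\end{lemma}

\begin{proof}
Extend $q$ by zero to a cube containing $\Omega$, and let $\sum_\xi q_\xi e^{i\xi\cdot x}$ be its Fourier series there. Define the real field
\[
\bz=\frac{q_0}{d}\,x-i\sum_{\xi\ne0}q_\xi\frac{\xi}{|\xi|^2}e^{i\xi\cdot x},\qquad\text{so that}\qquad
\nabla\bz=\frac{q_0}{d}\,\mathbb I_d+\sum_{\xi\ne0}q_\xi\frac{\xi\otimes\xi}{|\xi|^2}e^{i\xi\cdot x}.
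\]
The trace of $\nabla\bz$ is $q$, and the bound follows from Parseval's identity.
\end{proof}

\section{Weak formulations of the transmission and limit problems}\label{sec:weak}

Define the energy forms
\[
J^E_{\lambda,\mu}(\bu,\bv)=\int_E\lambda\dv\bu\,\dv\bv+2\mu\,\bD(\bu):\bD(\bv),\qquad
a=J^{\Oe}_{\lambda,\mu},\qquad b=J^{\De}_{\tl,\tm}.
\]
The integrand of $b(\bv)$ equals $\tK(\dv\bv)^2+2\tm|\bD(\bv)-\frac1d(\dv\bv)\mathbb I_d|^2$, and likewise for $a$. Hence
\begin{equation}\label{eq:forms}
C^{-1}|\bv|^2_{\Oe}\le a(\bv)\le C|\bv|^2_{\Oe},\qquad
m|\bv|_{\De}^2\le b(\bv)\le M|\bv|_{\De}^2,\qquad
\tK\|\dv\bv\|^2_{L^2(\De)}\le b(\bv).
\end{equation}
The constraints in Cases 1 and 3 define the spaces
\[
W_1=\{\bv\in H^1(\Omega):\dv\bv=0\text{ in }\De\},\qquad
W_3=\{\bv\in H^1(\Omega):\bD(\bv)=0\text{ in }\De\}\subset W_1 .
\]
On $W_1$ the form $b$ does not involve $\tl$, and $b(\cdot,\bv)=0$ for $\bv\in W_3$. By Green's identity,
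\begin{align}
(a+b)(\bu,\bv)&=\langle\bg,\bv\rangle&&\text{for all }\bv\in H^1(\Omega),\label{eq:weak}\\
\ulim\in W_j,\quad(a+b)(\ulim,\bv)&=\langle\bg,\bv\rangle&&\text{for all }\bv\in W_j,\text{ in Case }j=1,3,\label{eq:weak13}\\
a(\ulim,\bv)&=\langle\bg,\bv\rangle&&\text{for all }\bv\in H^1(\Oe),\text{ in Case 2}.\label{eq:weak2}
\end{align}
In Case 1 the term $\int_{\De}p\dv\bv$ vanishes because $\bv\in W_1$. In Case 3 the term on $\partial\De$ vanishes because $\bv$ is rigid on each inclusion.

\begin{remark}
These identities also settle well-posedness. Both sides vanish for $\bv\in\bR$, so each has exactly one normalized solution, by Korn's inequality and the Lax--Milgram theorem. Green's identity then leads back to \eqref{eq:ext}--\eqref{eq:lim3}. To recover the pressure in Case 1, note that $\dv:H^1(\Omega)\to L^2(\De)$ is onto by Lemma \ref{lem:div}. The functional $\langle\bg,\bv\rangle-(a+b)(\ulim,\bv)$ vanishes on its kernel $W_1$, and so equals $\int_{\De}p\dv\bv$ for a unique $p\in L^2(\De)$.
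\end{remark}

\section{Error estimates for the three limits}\label{sec:rates}

We now prove Theorem \ref{thm:main}. The error $\bw=\bu-\ulim$ is normalized, so by \eqref{eq:korn} it is enough to show that
\begin{equation}\label{eq:goal}
|\bw|_{\Oe}^2\le C\eta\,\|\bg\|\,|\bw|_{\Oe}.
\end{equation}

\subsection{Two estimates common to Cases 1 and 3}
Let $j=1$ or $3$. Subtracting \eqref{eq:weak13} from \eqref{eq:weak} gives
\begin{equation}\label{eq:orth}
(a+b)(\bw,\bv)=0\qquad\text{for all }\bv\in W_j .
\end{equation}
The choice $\bv=\ulim$ yields $(a+b)(\bw)=(a+b)(\bu,\bw)=\langle\bg,\bw\rangle$. By \eqref{eq:korn},
\begin{equation}\label{eq:work}
b(\bw)\le C\|\bg\|\,|\bw|_{\Oe}.
\end{equation}
The choice $\bv=\bw-Q\bw\in W_3\subset W_j$ yields $a(\bw,\bw-Q\bw)=0$. Thus $a(\bw)\le a(Q\bw)$ by \eqref{eq:pyth}, and Lemma \ref{lem:ext}(ii) gives
\begin{equation}\label{eq:outin}
|\bw|_{\Oe}\le C|\bw|_{\De}.
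\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}
We verify \eqref{eq:goal} in each case.

\smallskip
\noindent\emph{Case 1: Incompressible inclusions}. Take $\bz$ from Lemma \ref{lem:div} with $q=\dv\bw|_{\De}$. Then $\bw-\bz\in W_1$, so $(a+b)(\bw)\le(a+b)(\bz)$ by \eqref{eq:orth} and \eqref{eq:pyth}. The terms containing $\tl$ on the two sides are equal, which leaves
\begin{equation}\label{eq:compare}
a(\bw)+2\tm|\bw|^2_{\De}\le a(\bz)+2\tm|\bz|^2_{\De}.
\end{equation}
Hence $a(\bw)\le a(\bz)$ or $|\bw|_{\De}\le|\bz|_{\De}$. Each alternative gives $|\bw|_{\Oe}\le C|\bz|_\Omega$, the first by \eqref{eq:forms} and the second by \eqref{eq:outin}. By Lemma \ref{lem:div}, \eqref{eq:forms} and \eqref{eq:work},
\[
|\bw|^2_{\Oe}\le C\|\dv\bw\|^2_{L^2(\De)}\le\frac{C}{\tK}\,b(\bw)\le\frac{C}{\tK}\,\|\bg\|\,|\bw|_{\Oe}.
\]

\noindent\emph{Case 2: Soft inclusions}. By \eqref{eq:weak} we have $a(\bu)\le\langle\bg,\bu\rangle$, so $|\bu|_{\Oe}\le C\|\bg\|$ by \eqref{eq:korn}. Subtracting \eqref{eq:weak2} from \eqref{eq:weak} gives
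\[
a(\bw,\bv)=-b(\bu,\bv)\qquad\text{for all }\bv\in H^1(\Omega).
\]
The choice $\bv=\bu-P\bu$, which vanishes in $\Oe$, yields $b(\bu,\bu-P\bu)=0$. By \eqref{eq:pyth}, \eqref{eq:forms} and Lemma \ref{lem:ext}(i),
\begin{equation}\label{eq:softenergy}
b(\bu)\le b(P\bu)\le CM|\bu|_{\Oe}^2\le CM\|\bg\|^2 .
\end{equation}
Likewise $b(P\bw)\le CM|\bw|^2_{\Oe}$. The choice $\bv=P\bw$ and the Cauchy--Schwarz inequality now give
\[
|\bw|^2_{\Oe}\le Ca(\bw)\le C\,b(\bu)^{1/2}\,b(P\bw)^{1/2}\le CM\|\bg\|\,|\bw|_{\Oe}.
\]

\noindent\emph{Case 3: Hard inclusions}. By \eqref{eq:outin}, \eqref{eq:forms} and \eqref{eq:work},
\[
|\bw|_{\Oe}^2\le C|\bw|^2_{\De}\le\frac Cm\,b(\bw)\le\frac Cm\,\|\bg\|\,|\bw|_{\Oe}.
\]
This proves \eqref{eq:goal}, and with it the theorem.\qed

\begin{remark}
If the constant may depend on $\tm$, Case 1 needs neither Lemma \ref{lem:ext} nor periodicity. Indeed, \eqref{eq:compare} gives $|\bw|_\Omega\le C'|\bz|_\Omega$ directly, so $\tK|\bw|^2_\Omega\le C'b(\bw)\le C'\langle\bg,\bw\rangle$. Korn's inequality in $\Omega$ then yields $\|\bw\|_{H^1(\Omega)}\le C'\|\bg\|/\tK$, with $C'$ depending only on $d,\Omega,\lambda,\mu,\tm$. For the weak problems \eqref{eq:weak} and \eqref{eq:weak13}, this holds with any measurable subset of $\Omega$ and its complement in place of $\De$ and $\Oe$.
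\end{remark}

\appendix

\section{Classical facts and the spectral gap}

\subsection{Korn's inequality and Sobolev extension}

\begin{lemma}\label{lem:classical}
Let $G\subset\R^d$ be a bounded connected Lipschitz domain.
\begin{enumerate}
\item[{\upshape(i)}] If $V$ is a closed subspace of $H^1(G;\R^d)$ and $V\cap\bR=\{0\}$, then $\|\bv\|_{H^1(G)}\le C_{G,V}|\bv|_G$ for all $\bv\in V$.
\item[{\upshape(ii)}] Every $\bv\in H^1(G)$ has an extension $\bh\in H^1(\R^d)$ with $\|\bh\|_{H^1(\R^d)}\le C_G\|\bv\|_{H^1(G)}$.
\end{enumerate}
\end{lemma}

See \cite[Chapter I, \S2]{OSY} for (i) and \cite[Chapter VI]{Stein} for (ii). We have applied these facts only to $\omega$, $Y_{\rm f}$ and $\Omega$, none of which depends on $\eps$. On the first two, $V$ is the $L^2$ orthogonal complement of $\bR$. On $\Omega$, it is the space of normalized fields.

\subsection{Proof of Corollary \ref{cor:gap}}
Write $J^E=J^E_{\lambda,\mu}$. For $\bm\phi\in H^{-1/2}_\bR(\partial\De)$, the single-layer potential $\bv=\cS\bm\phi$ of \cite{FJ} is the normalized field that solves the background Lam\'e system off $\partial\De$, is traction free on $\partial\Omega$, and has traction jump $\bm\phi$ across $\partial\De$. In weak form,
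\begin{equation}\label{eq:single}
J^\Omega(\bv,\bh)=-\langle\bm\phi,\bh\rangle_{\partial\De}\qquad\text{for all }\bh\in H^1(\Omega).
\end{equation}
The mean of the two one-sided tractions of $\bv$ is $\bK^*\bm\phi$. It belongs to $H^{-1/2}_\bR(\partial\De)$, since $\bm\phi$ and the inner traction do. For each fixed $\eps$, by \eqref{eq:single} and the trace theorem, $(\bm\phi,\bm\psi)_\cS=J^\Omega(\cS\bm\phi,\cS\bm\psi)$ is an equivalent inner product on this space. Green's identity gives
\[
(\bK^*\bm\phi,\bm\psi)_\cS=-\langle\bK^*\bm\phi,\cS\bm\psi\rangle_{\partial\De}
=\tfrac12\big(J^{\Oe}-J^{\De}\big)(\cS\bm\phi,\cS\bm\psi),
\]
so $\bK^*$ is bounded and self-adjoint.

The right side of \eqref{eq:single} vanishes for $\bh=\bv-P\bv$, which is zero in $\Oe$. It also vanishes for $\bh=\bv-Q\bv$, which is rigid on each inclusion. By \eqref{eq:pyth} and Lemma \ref{lem:ext},
\[
J^{\De}(\bv)\le J^{\De}(P\bv)\le CJ^{\Oe}(\bv),\qquad
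J^{\Oe}(\bv)\le J^{\Oe}(Q\bv)\le CJ^{\De}(\bv).
\]
Each phase therefore carries at least the fraction $1/(1+C)$ of $J^\Omega(\bv)$. It follows that
\[
|(\bK^*\bm\phi,\bm\phi)_\cS|\le\Big(\frac12-\frac1{1+C}\Big)(\bm\phi,\bm\phi)_\cS,
\]
and we may take $\delta_1=1/(2+2C)$.\qed

\end{document}
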